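\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Sc}{\check{\mathbf{S}}}
\newcommand{\gv}{\bm{\gamma}}
\newcommand{\tv}{\bm{\tau}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\HF}{H_N^{(\mathrm{F})}}
\newcommand{\QF}{Q_N^{(\mathrm{F})}}
\newcommand{\RF}{R_N^{(\mathrm{F})}}
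\newcommand{\HB}{H_N^{(V,B)}}
\newcommand{\QB}{Q_N^{(V,B)}}
\newcommand{\Hs}{H_N^{*}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\slim}{s-lim}

\title[Hamiltonians with multiple Aharonov-Bohm fluxes]{An elementary classification of the Hamiltonians with multiple Aharonov-Bohm fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Correggi and Fermi, of the quadratic forms and self-adjoint realizations of the planar Schr\"odinger operator with $N \geq 1$ Aharonov-Bohm fluxes. The proof rests on one radial estimate, uniform in the angular momentum and obtained by expanding a square. It uses neither the solution of the single-flux problem nor abstract extension theory. The spectral and scattering properties of the realizations are then deduced as corollaries.
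\end{abstract}

\maketitle

\section{Introduction and Main Results}

A thin solenoid affects a charged quantum particle even if the particle never meets the magnetic field \cite{AB59}. For $N$ parallel solenoids of zero diameter, the transverse motion is governed by a magnetic Laplacian in the plane whose vector potential has $N$ poles, the Aharonov-Bohm (AB) fluxes. This operator is not essentially self-adjoint on functions supported away from the poles. To define the dynamics one must therefore prescribe boundary conditions there, and the problem is to find all the admissible ones.

For one flux the variables separate. The self-adjoint extensions were obtained in \cite{AT98,DS98} by solving the deficiency equations, and a uniform field was added in \cite{ESV02}. Boundary triples are used in \cite{PR11} and quadratic forms in \cite{CO18,CF21}. The review \cite{F24} compares these approaches.

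For several fluxes, the proofs we know of are reductions to the single-flux theory. Mine \cite{Mi05,Mi10} described all the extensions by boundary conditions, also with a background field or on a surface, by splitting the quotient of the maximal and minimal domains into single-flux contributions. Correggi and Fermi \cite{CF23} constructed explicit quadratic forms and determined the associated operators. To show that these are all the realizations, they glued single-flux resolvents into the Friedrichs resolvent and compared their operators with those given by Kre{\u\i}n's theory. They later computed the deficiency indices by a general localization theorem \cite{CF24}, which again takes \cite{AT98,DS98} as an input.

Here we prove the main results of \cite{CF23}, namely Theorems 1.3 and 1.4 of the arXiv version, directly for every $N$. There are two steps. First, an estimate for a first order radial equation (Lemma \ref{lem:radial}) shows that a function in the maximal domain has finite energy exactly when $2N$ explicit limits vanish. This takes the place of the single-flux theory, so that the minimal domain, the deficiency spaces and the resolvent kernels are never needed. Second, the forms of \cite{CF23} satisfy a Green identity, \eqref{eq:master} below. Their independence of auxiliary parameters and the domain and action of their operators can be read off from it, and exhaustiveness becomes linear algebra. Beyond basic facts on Sobolev spaces, the classification uses only interior elliptic regularity, the representation theorem for closed forms, and the elementary properties of the Bessel function $K_\nu$, which occurs in the statements.

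Several ingredients are borrowed. The local change of gauge is standard and is used for this problem in \cite{Mi05}. The factorization of the Bessel operator into first order operators is classical, see \cite{BDG11,GPS21}, and the magnetic Hardy inequality is that of \cite{LW99}. Up to normalization our boundary values are those of \cite{DS98,ESV02,PR11}. Labeling extensions by a subspace and a Hermitian operator on it, and relating forms to boundary maps, are familiar from the abstract theory \cite{Po08}, \cite[Ch.~14]{Sc12}. Our contribution is the shorter argument.

\subsection{The model}

Let $\xv_1,\dots,\xv_N \in \R^2$ be distinct, let $\alpha_1,\dots,\alpha_N \in (0,1)$ and put $X := \R^2 \setminus \{\xv_1,\dots,\xv_N\}$. With $(x,y)^\perp = (-y,x)$, we set
\[
\Av_n := \alpha_n \frac{(\xv-\xv_n)^\perp}{|\xv-\xv_n|^2}, \qquad \Av := \sum_{n=1}^N \Av_n, \qquad \Pi_n := -i\nabla + \Av_n, \qquad \Pi := -i\nabla + \Av .
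\]
The operator under study is $H_N := \Pi^2$, with domain $\Cc(X) \subset L^2(\R^2)$. Its adjoint $\Hs$ acts as $\Pi^2$, in the sense of distributions on $X$, on all $\psi \in L^2$ such that $\Pi^2\psi \in L^2$. By elliptic regularity, $\dom(\Hs) \subset H^2_{\mathrm{loc}}(X)$. Scalar products are antilinear in the first entry.

Fix $r_* > 0$ such that the discs $D_n := \{|\xv-\xv_n| < r_*\}$ have disjoint closures. We write $(r_n,\theta_n)$, or just $(r,\theta)$, for polar coordinates at $\xv_n$. The field $\Sv_n := \Av - \Av_n$ is smooth on $\overline{D}_n$, with zero curl and zero divergence. Hence $\Sv_n = \nabla\Phi_n$ there, for a real $\Phi_n$ with $\Phi_n(\xv_n) = 0$, and $e^{i\Phi_n}\,\Pi\, e^{-i\Phi_n} = \Pi_n$. We define the \emph{modes} of $\psi$ at $\xv_n$ by
\[
\psi_{n,\ell}(r) := \int_0^{2\pi} \overline{e_\ell(\theta)}\, \big(e^{i\Phi_n}\psi\big)(r,\theta)\,\diff\theta, \qquad e_\ell(\theta) := \frac{e^{i\ell\theta}}{\sqrt{2\pi}}, \qquad \ell \in \Z .
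\]
The polar components of $\Pi_n$ are $-i\partial_r$ and $r^{-1}(-i\partial_\theta + \alpha_n)$. Thus, for $\psi$ in $H^2_{\mathrm{loc}}(X)$ and $H^1_{\mathrm{loc}}(X)$ respectively,
\begin{equation}\label{eq:modes}
(\Pi^2\psi)_{n,\ell} = h_{|\ell+\alpha_n|}\,\psi_{n,\ell}, \qquad \int_{D_n} |\Pi\psi|^2 = \sum_{\ell\in\Z} E_{|\ell+\alpha_n|}[\psi_{n,\ell}],
\end{equation}
where
\[
h_\nu u := -u'' - \frac{u'}{r} + \frac{\nu^2}{r^2}\,u, \qquad E_\nu[u] := \int_0^{r_*} \Big(|u'|^2 + \frac{\nu^2}{r^2}|u|^2\Big)\, r\,\diff r \in [0,+\infty].
\]

From now on $j = (n,\ell)$ and $k$ range over $\{1,\dots,N\}\times\{0,-1\}$, which labels the coordinates of $\CC^{2N}$. These are the modes for which $\nu_j := |\ell+\alpha_n| < 1$. With $c_j := 2^{\nu_j-1}\Gamma(\nu_j)$, the \emph{charges} $\gv\psi \in \CC^{2N}$ and the \emph{traces} $\tv\psi \in \CC^{2N}$ of $\psi$ are
\begin{equation}\label{eq:bv}
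\gamma_j\psi := \frac{1}{2\nu_j c_j}\lim_{r\to0^+} r^{\nu_j}\big(\nu_j\psi_j - r\,\partial_r\psi_j\big), \qquad
\tau_j\psi := c_j \lim_{r\to0^+} r^{-\nu_j}\big(\nu_j\psi_j + r\,\partial_r\psi_j\big).
\end{equation}

\subsection{The Friedrichs extension}

Let $\QF[\phi] := \|\Pi\phi\|_2^2$ on the closure $\FF$ of $\Cc(X)$ in the norm $(\|\phi\|_2^2 + \|\Pi\phi\|_2^2)^{1/2}$. The operator $\HF$ associated to this form is the Friedrichs extension of $H_N$. As for any non-negative symmetric operator, it is the restriction of $\Hs$ to $\dom(\Hs)\cap\FF$.

\begin{proposition}[Friedrichs extension]\label{prop:F}\mbox{}
\begin{enumerate}[i)]
\item $\FF = \{\phi \in L^2 \,|\, \Pi\phi \in L^2(X)\} = \{\phi \in H^1(\R^2) \,|\, \Av_n\phi \in L^2 \text{ for all } n\}$.
\item The limits \eqref{eq:bv} exist for all $\psi \in \dom(\Hs)$, and $\dom(\HF) = \{\psi \in \dom(\Hs) \,|\, \gv\psi = 0\}$.
\item For $\phi \in \dom(\HF)$ the gauge factor can be omitted from the traces. That is, if $\langle\,\cdot\,\rangle_n$ denotes the average over the circle $r_n = r$,
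\begin{equation}\label{eq:tauF}
\tau_j\phi = \lim_{r\to0^+} \frac{\pi\,2^{\nu_j}\Gamma(\nu_j)}{r^{\nu_j}}\, \big\langle (\nu_j\phi + r\,\partial_r\phi)\,\overline{e_\ell}\, \big\rangle_n .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The perturbed quadratic forms}

We recall the forms introduced in \cite{CF23}. Let $\lambda > 0$, and let $\xi_n \in C^2_{\mathrm{c}}(D_n;[0,1])$ be equal to $1$ near $\xv_n$. Put
\[
\Sc_n := \Sv_n - \Sv_n(\xv_n), \qquad \omega_n := e^{-i\Sv_n(\xv_n)\cdot(\xv-\xv_n)}, \qquad \vv_n := \Sc_n\xi_n - i\nabla\xi_n ,
\]
and, for $j = (n,\ell)$ and $\qv \in \CC^{2N}$,
\[
G_j := \lambda^{\nu_j}K_{\nu_j}(\lambda r_n)\,e_\ell(\theta_n), \qquad \chi_j := \omega_n\xi_nG_j, \qquad \chi_\lambda\qv := \sum_j q_j\chi_j, \qquad L_j := \frac{\pi\lambda^{2\nu_j}}{2\sin(\pi\alpha_n)} .
\]
Let $L$ be the diagonal matrix with entries $L_j$. By Bessel's equation, $(\Pi_n^2+\lambda^2)G_j = 0$ away from $\xv_n$, and $G_j$ decays exponentially with its derivatives. We also need
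\begin{gather*}
\zeta_{1,n} := \omega_n\vv_n, \qquad \zeta_{2,n} := \omega_n\big(\Sc_n^2\xi_n + 2\,\Sv_n(\xv_n)\cdot\vv_n + \Delta\xi_n\big), \\
P_n := 2\,\vv_n\cdot\Pi_n + \Sc_n^2\xi_n - 2i\,\Sc_n\cdot\nabla\xi_n - \Delta\xi_n .
\end{gather*}
If $j$ and $k$ refer to the same flux $n$, we set
\[
\Xi_{jk} := \ip{G_j}{\big[(\Sc_n^2 + 2\,\Sc_n\cdot\Av_n)\xi_n^2 + |\nabla\xi_n|^2\big]G_k} + 2\,\ip{\xi_nG_j}{\Sc_n\cdot(-i\nabla)(\xi_nG_k)},
\]
and otherwise $\Xi_{jk} := 0$.

Let $V$ be a subspace of $\CC^{2N}$, with orthogonal projection $p_V$, and let $B$ be a Hermitian operator on $V$. On the domain
\begin{equation}\label{eq:domQ}
\dom\big[\QB\big] := \{\psi = \phi + \chi_\lambda\qv \;|\; \phi \in \FF,\ \qv \in V\}
\end{equation}
we consider the form
\begin{multline}\label{eq:Q}
\QB[\psi] := \QF[\phi] - \lambda^2\|\psi\|_2^2 + \lambda^2\|\phi\|_2^2 \\
+ 2\,\Re\sum_{j=(n,\ell)} q_j\Big(2\ip{\Pi_n\phi}{\zeta_{1,n}G_j} + \ip{\phi}{\zeta_{2,n}G_j}\Big) + \ip{\qv}{(B+L+\Xi)\qv}.
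\end{multline}
For $V = \CC^{2N}$ this is the form $Q_N^{(B)}$ of \cite{CF23}, and for $V = \{0\}$ it is $\QF$.

\subsection{Main results}

All statements hold for every $N \geq 1$ and every pair $(V,B)$ as above.

\begin{theorem}[Quadratic forms]\label{thm:Q}\mbox{}
\begin{enumerate}[i)]
\item The form \eqref{eq:Q} is well defined and real on \eqref{eq:domQ}. Neither the form nor its domain depends on $\lambda$ or on the cut-offs $\xi_n$.
\item The form is closed and bounded from below.
\end{enumerate}
\end{theorem}

\begin{theorem}[Self-adjoint extensions]\label{thm:H}\mbox{}\\
The self-adjoint operator $\HB$ associated to $\QB$ is the restriction of $\Hs$ to
\begin{equation}\label{eq:domH}
\dom\big(\HB\big) = \{\psi \in \dom(\Hs) \;|\; \gv\psi \in V,\ \ p_V\tv\psi = B\gv\psi\}.
\end{equation}
Equivalently, with $\tv\phi$ given by \eqref{eq:tauF},
\begin{gather}
\dom\big(\HB\big) = \big\{\psi = \phi + \chi_\lambda\qv \;\big|\; \phi \in \dom(\HF),\ \qv \in V,\ (B + p_VL)\qv = p_V\tv\phi\big\}, \label{eq:domH2}\\
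\big(\HB + \lambda^2\big)\psi = \big(\HF + \lambda^2\big)\phi + \sum_{j=(n,\ell)} q_j\,\omega_nP_nG_j . \label{eq:action}
\end{gather}
The map $(V,B) \mapsto \HB$ is a bijection onto the set of all self-adjoint extensions of $H_N$.
\end{theorem}

\begin{remark}[The meaning of $B = \infty$]\mbox{}\\
For $V = \CC^{2N}$, formulas \eqref{eq:domH2} and \eqref{eq:action} are those of \cite[Thm.~1.4]{CF23}. There the extensions are said to be exhausted by the Hermitian matrices $B$ together with $B = \infty$. This has to be understood as allowing $B$ to be infinite on any subspace, which is our $V^\perp$. Adding the Friedrichs extension alone would not suffice: by Theorem \ref{thm:H}, each pair with $\{0\} \neq V \neq \CC^{2N}$ gives a further extension.
\end{remark}

The spectral and scattering results of \cite{CF23} follow quickly. For $z \in \CC\setminus[0,+\infty)$ let $\RF(z) := (\HF - z)^{-1}$ and
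\[
\mathcal{G}(z) := \chi_\lambda - \RF(z)(\Hs - z)\chi_\lambda : \CC^{2N} \to \dom(\Hs), \qquad M(z) := p_V\,\tv\,\mathcal{G}(z)\big|_V .
\]

\begin{proposition}[Spectral properties]\label{prop:spec}\mbox{}\\
The negative spectrum of $\HB$ consists of at most $\dim V \leq 2N$ eigenvalues, counted with multiplicity. For $z \in \CC\setminus[0,+\infty)$ one has $\ker(\HB - z) = \mathcal{G}(z)\ker(B - M(z))$ and, when this space is trivial,
\[
\big(\HB - z\big)^{-1} = \RF(z) + \mathcal{G}(z)\big(B - M(z)\big)^{-1}p_V\,\mathcal{G}(\bar z)^* .
\]
\end{proposition}

\begin{proposition}[Scattering properties]\label{prop:scatt}\mbox{}\\
The wave operators $\Omega_\pm(\HB,-\Delta) := \slim_{t\to\mp\infty} e^{it\HB}e^{it\Delta}$ exist and are complete, i.e., their range is the absolutely continuous subspace of $\HB$. In particular, $\sigma_{\mathrm{ac}}(\HB) = [0,+\infty)$.
\end{proposition}

\section{Proofs}

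\subsection{The Friedrichs extension}

We begin with the radial estimate. In the next lemma $\|\cdot\|$ is the norm of $L^2((0,r_*),r\,\diff r)$.

\begin{lemma}\label{lem:radial}\mbox{}\\
Let $\nu > 0$, $u \in H^2_{\mathrm{loc}}((0,r_*])$ and $f := h_\nu u$, with $\|u\|, \|f\| < \infty$. Put
\[
s := r^{\nu}(\nu u - ru'), \qquad t := r^{-\nu}(\nu u + ru').
\]
\begin{enumerate}[i)]
\item The limit $s(0^+)$ exists. If $\nu < 1$, so does $t(0^+)$.
\item If $\nu \geq 1$ or $E_\nu[u] < \infty$, then $s(0^+) = 0$.
\item If $s(0^+) = 0$ and $u(r_*) = 0$, then $E_\nu[u] \leq r_*^2\|f\|^2$ and $\nu|u| + r|u'| \leq 2r_*\|f\|$ on $(0,r_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it i)} Differentiation gives $s' = r^{1+\nu}f$ and $t' = -r^{1-\nu}f$. By the Cauchy-Schwarz inequality $s'$ is integrable, and so is $t'$ if $\nu < 1$.

{\it ii)} Integrating $(r^{-\nu}u)' = -r^{-2\nu-1}s$ from $r$ to $r_*$, we find that $r^\nu u(r) \to s(0^+)/(2\nu)$ as $r \to 0^+$. If this limit is not zero, then $E_\nu[u] = \infty$, and also $\|u\| = \infty$ when $\nu \geq 1$.

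{\it iii)} Now $s(r) = \int_0^r \rho^{1+\nu}f\,\diff\rho$, so Cauchy-Schwarz gives
\begin{equation}\label{eq:first}
\Big|u' - \frac{\nu}{r}\,u\Big| = \frac{|s|}{r^{1+\nu}} \leq \frac{\|f\|}{\sqrt{2\nu+2}} .
\end{equation}
We square this inequality and integrate it over $(\varepsilon,r_*)$ against $r\,\diff r$. The cross term is the derivative $-\nu(|u|^2)'$, whence
\[
\int_\varepsilon^{r_*}\Big(|u'|^2 + \frac{\nu^2}{r^2}|u|^2\Big)\,r\,\diff r + \nu\,|u(\varepsilon)|^2 \leq \frac{r_*^2\,\|f\|^2}{4(\nu+1)} \qquad \text{for all } \varepsilon \in (0,r_*).
\]
This bounds $E_\nu[u]$ and gives $\nu|u| \leq r_*\|f\|/2$. Finally $r|u'| \leq \nu|u| + r_*\|f\|$ by \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
{\it i)} The first and third spaces are clearly contained in the second. Conversely, let $\phi, \Pi\phi \in L^2(X)$. Since $|\ell+\alpha_n| \geq \min\{\alpha_n,1-\alpha_n\}$, \eqref{eq:modes} yields the Hardy inequality $\|\phi/r_n\|_{L^2(D_n)} \leq C\|\Pi\phi\|_2$. On the second space the form norm is therefore equivalent to $\|\phi\|_{H^1(X)} + \sum_n\|\phi/r_n\|_2$. Multiply $\phi$ by a cut-off which vanishes where $\min_n r_n \leq \varepsilon$, equals $1$ where $\min_n r_n \geq 2\varepsilon$, and has gradient $O(1/\varepsilon)$. By dominated convergence the product tends to $\phi$ in this norm as $\varepsilon \to 0$. Truncating at infinity and mollifying, we see that $\phi$ is a limit of functions in $\Cc(X)$. So $\phi$ belongs to the first and third spaces.

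{\it ii)} By \eqref{eq:modes}, Lemma \ref{lem:radial} applies to every mode of any $\psi \in \dom(\Hs)$. Its first two parts show that the limits \eqref{eq:bv} exist and that $\gv\psi = 0$ if $\psi \in \FF$.

Suppose now that $\gv\psi = 0$. We must show that $\Pi\psi \in L^2$. Each $\xi_n\psi$ belongs to $\dom(\Hs)$, because $\psi \in H^2_{\mathrm{loc}}(X)$. All its modes at $\xv_n$ vanish at $r_*$ and satisfy $s(0^+) = 0$: for $\ell \in \{0,-1\}$ by assumption, and for the other $\ell$ by Lemma \ref{lem:radial} ii). Summing the estimate in Lemma \ref{lem:radial} iii) over $\ell \in \Z$, we obtain
\[
\|\Pi(\xi_n\psi)\|_2 \leq r_*\,\|\Hs(\xi_n\psi)\|_2 < \infty .
\]
The remainder $g := \psi - \sum_n\xi_n\psi \in \dom(\Hs)$ vanishes near the fluxes, so $\Av$ is bounded on its support. Thus $-\Delta g = \Hs g + 2i\nabla\cdot(\Av g) - \Av^2g \in H^{-1}(\R^2)$. It follows that $g \in H^1(\R^2)$ and $\Pi g \in L^2$.

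{\it iii)} Let $w := e^{i\Phi_n}\xi_n\phi$. By Parseval's identity and the pointwise bound in Lemma \ref{lem:radial} iii), $w(r,\cdot)$ and $r\partial_rw(r,\cdot)$ stay bounded in $L^2(\diff\theta)$. Near $\xv_n$ we have $\phi - w = (e^{-i\Phi_n}-1)w$, so $\phi - w$ and $r\partial_r(\phi - w)$ are $O(r)$ in $L^2(\diff\theta)$. Replacing $w$ by $\phi$ in the definition of $\tau_j\phi$ thus produces an error $O(r^{1-\nu_j})$, which vanishes in the limit. This is \eqref{eq:tauF}, since $2\pi c_j = \pi2^{\nu_j}\Gamma(\nu_j)$.
\end{proof}

\begin{lemma}\label{lem:green}\mbox{}\\
For all $\psi_1,\psi_2 \in \dom(\Hs)$,
\begin{equation}\label{eq:green}
\ip{\psi_1}{\Hs\psi_2} - \ip{\Hs\psi_1}{\psi_2} = \ip{\gv\psi_1}{\tv\psi_2} - \ip{\tv\psi_1}{\gv\psi_2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_j := e^{-i\Phi_n}v(r)\,e_\ell(\theta)$, where $v$ is real and smooth on $(0,\infty)$, equals $c_jr^{-\nu_j}$ near $0$, and vanishes for $r \geq r_*/2$. Then $g_j \in \dom(\Hs)$, $\gamma_kg_j = \delta_{jk}$ and $\tv g_j = 0$. If $u$ is the $j$-th mode of $\psi_2$, then \eqref{eq:modes} and an integration by parts in $r$ give
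\[
\ip{g_j}{\Hs\psi_2} - \ip{\Hs g_j}{\psi_2} = \lim_{r\to0^+} r\,(vu' - v'u) = \tau_j\psi_2 .
\]
So \eqref{eq:green} holds if $\psi_1$, or by symmetry $\psi_2$, lies in the span of the $g_j$. If both functions lie in $\dom(\HF) = \ker\gv$, both sides vanish. These two subspaces together span $\dom(\Hs)$.
\end{proof}

\subsection{Singular perturbations: quadratic forms}

The next lemma contains all the computations that involve the explicit coefficients of \eqref{eq:Q}. We abbreviate $T := \Hs + \lambda^2$.

\begin{lemma}\label{lem:chi}\mbox{}
\begin{enumerate}[i)]
\item $\chi_j \in \dom(\Hs)$ and $T\chi_j = \omega_nP_nG_j$. Moreover $\|\chi_j\|_2 + \|T\chi_j\|_2 \leq C$ uniformly in $\lambda \geq 1$.
\item $\gv\chi_\lambda\qv = \qv$ and $\tv\chi_\lambda\qv = -L\qv$ for all $\qv \in \CC^{2N}$.
\item $2\ip{\Pi_n\phi}{\zeta_{1,n}G_j} + \ip{\phi}{\zeta_{2,n}G_j} = \ip{\phi}{T\chi_j}$ for all $\phi \in \FF$, and $\Xi_{jk} = \ip{\chi_j}{T\chi_k}$.
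\end{enumerate}
\end{lemma}

\begin{proof}
We write $\nu = \nu_j$. The series of $K_\nu$ \cite[10.25.2, 10.27.4]{OLBC10} and the reflection formula for $\Gamma$ give
\begin{equation}\label{eq:K}
G_j = \Big(c_j\,r^{-\nu} - \frac{L_j}{2\nu c_j}\,r^{\nu}\Big)e_\ell + O(r^{2-\nu}) \qquad (r \to 0^+),
\end{equation}
and the remainder keeps its order under $r\partial_r$.

{\it i)} The formula for $T\chi_j$ follows from $\Pi\,\omega_n = \omega_n(\Pi_n + \Sc_n)$, the Leibniz rule and $(\Pi_n^2+\lambda^2)G_j = 0$. Since $|\Sc_n| + |\vv_n| \leq Cr$ on $D_n$,
\[
|\chi_j| + |P_nG_j| + |\Sc_n\cdot\nabla(\xi_nG_j)| \leq C\big(|G_j| + r|\nabla G_j|\big),
\]
with $C$ independent of $\lambda$. The right-hand side is in $L^2$ because $\nu < 1$, and by scaling its norm is a constant times $\lambda^{\nu-1}$. This also shows that the integrals defining $\Xi$ converge.

{\it ii)} The function $e^{i\Phi_n}\omega_n$ is smooth and equals $1 + O(r^2)$. Hence $e^{i\Phi_n}\chi_j$ also has the expansion \eqref{eq:K}. Inserting it in \eqref{eq:bv} gives the claim, since the remainder is $o(r)$ and contributes to none of the limits.

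{\it iii)} We drop the index $n$ from $\xi,\omega,\vv,\Sc,\zeta_1,\zeta_2$. As $\nabla\cdot\Sc = 0$, on $X$ we have
\[
\Pi_n\cdot(\zeta_1G_j) = \omega\big(\vv\cdot\Pi_n - \Sv_n(\xv_n)\cdot\vv - i\,\Sc\cdot\nabla\xi - \Delta\xi\big)G_j ,
\]
so that $2\,\Pi_n\cdot(\zeta_1G_j) + \zeta_2G_j = \omega P_nG_j$. This proves the first identity for $\phi \in \Cc(X)$, and by density for $\phi \in \FF$. The second is trivial if $j$ and $k$ refer to different fluxes. Otherwise $\ip{\chi_j}{T\chi_k} = \ip{G_j}{\xi P_nG_k}$, and the terms containing $\Sc$ are the same here as in $\Xi_{jk}$. What remains is
\begin{align*}
\ip{\chi_j}{T\chi_k} - \Xi_{jk} &= \ip{G_j}{(-2i\,\xi\nabla\xi\cdot\Pi_n - \xi\Delta\xi - |\nabla\xi|^2)G_k} \\
&= \tfrac12\ip{G_j}{(\Pi_n^2+\lambda^2)\big((\xi^2-1)G_k\big)}.
\end{align*}
Since $(\xi^2-1)G_k$ vanishes near $\xv_n$ and decays exponentially, we may move $\Pi_n^2+\lambda^2$ onto $G_j$, and we get zero.
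\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
{\it i)} By Proposition \ref{prop:F} ii) and Lemma \ref{lem:chi} ii), $\chi_\lambda\qv \in \FF$ only if $\qv = 0$. The decomposition in \eqref{eq:domQ} is therefore unique, and the form is well defined. The same two results show that
\begin{equation}\label{eq:split}
g - \chi_\lambda\gv g \in \dom(\HF) \qquad \text{for all } g \in \dom(\Hs).
\end{equation}
By Lemma \ref{lem:chi} iii), after expanding $\|\psi\|_2^2$, \eqref{eq:Q} is the diagonal of the sesquilinear form
\begin{multline*}
\QB[\psi_1,\psi_2] = \QF[\phi_1,\phi_2] + \ip{\phi_1}{\Hs\chi_\lambda\qv_2} + \ip{\Hs\chi_\lambda\qv_1}{\phi_2} \\
+ \ip{\chi_\lambda\qv_1}{\Hs\chi_\lambda\qv_2} + \ip{\qv_1}{(B+L)\qv_2}.
\end{multline*}
This form is Hermitian, by \eqref{eq:green} and $L = L^*$.

Suppose in addition that $\psi_2 \in \dom(\Hs)$. Then $\phi_2 \in \dom(\HF)$, $\qv_2 = \gv\psi_2$ and $\tv\psi_2 = \tv\phi_2 - L\qv_2$. The first term above equals $\ip{\phi_1}{\Hs\phi_2}$. By \eqref{eq:green}, the third equals $\ip{\chi_\lambda\qv_1}{\Hs\phi_2} - \ip{\qv_1}{\tv\phi_2}$. Adding up,
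\begin{equation}\label{eq:master}
\QB[\psi_1,\psi_2] = \ip{\psi_1}{\Hs\psi_2} + \ip{\qv_1}{B\gv\psi_2 - \tv\psi_2}.
\end{equation}
By \eqref{eq:split}, the domain \eqref{eq:domQ} is the set of all sums $\varphi + g$ with $\varphi \in \FF$, $g \in \dom(\Hs)$ and $\gv g \in V$. For such a sum, \eqref{eq:master} gives
\[
\QB[\varphi + g] = \QF[\varphi] + 2\,\Re\ip{\varphi}{\Hs g} + \ip{g}{\Hs g} + \ip{\gv g}{B\gv g - \tv g}.
\]
Neither $\lambda$ nor the cut-offs appear in this description.

{\it ii)} By Lemma \ref{lem:chi} iii),
\[
\QB[\psi] + \lambda^2\|\psi\|_2^2 = \QF[\phi] + \lambda^2\|\phi\|_2^2 + \ip{\qv}{L\qv} + \varrho,
\]
where $\varrho := 2\,\Re\ip{\phi}{T\chi_\lambda\qv} + \ip{\chi_\lambda\qv}{T\chi_\lambda\qv} + \ip{\qv}{B\qv}$. By Lemma \ref{lem:chi} i), $|\varrho| \leq \|\phi\|_2^2 + C|\qv|^2$ uniformly in $\lambda \geq 1$, while $\min_jL_j \to \infty$ as $\lambda \to \infty$. For a fixed large $\lambda$, the left-hand side is thus bounded above and below by positive multiples of $\QF[\phi] + \|\phi\|_2^2 + |\qv|^2$. This is the squared norm of the Hilbert space $\FF\oplus V$, and it controls $\|\psi\|_2^2$. Hence the form is bounded from below and closed.
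\end{proof}

\subsection{Singular perturbations: self-adjoint extensions}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Taking $\psi_1 \in \dom(\HB)$ and $\psi_2 \in \Cc(X)$ in \eqref{eq:master}, we get $\ip{\HB\psi_1}{\psi_2} = \ip{\psi_1}{H_N\psi_2}$. So $\HB \subset \Hs$. Consequently, $\psi_2 \in \dom(\HB)$ if and only if $\psi_2 \in \dom(\Hs)$, $\gv\psi_2 \in V$, and the last term in \eqref{eq:master} vanishes for all $\qv_1 \in V$. This is \eqref{eq:domH}, and it shows that $\HB$ extends $H_N$. Formulas \eqref{eq:domH2} and \eqref{eq:action} follow from \eqref{eq:split} and Lemma \ref{lem:chi} i), ii). The operator determines its closed form, whose domain determines $V$ and whose values then determine $B$. So the map $(V,B) \mapsto \HB$ is injective.

Now let $H$ be any self-adjoint extension of $H_N$. Then $H \subset \Hs$, and we put $V := \gv\,\dom(H)$. By \eqref{eq:green},
\[
\ip{\gv\psi_1}{p_V\tv\psi_2} = \ip{p_V\tv\psi_1}{\gv\psi_2} \qquad \text{for all } \psi_1,\psi_2 \in \dom(H).
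\]
In particular $\gv\psi_2 = 0$ implies $p_V\tv\psi_2 = 0$. Hence $B\gv\psi := p_V\tv\psi$, for $\psi \in \dom(H)$, defines a linear operator $B$ on $V$, which is Hermitian by the same identity. By \eqref{eq:domH} we have $H \subset \HB$. Both operators are self-adjoint, so they coincide.
\end{proof}

\subsection{Completion of the proofs}

The classification is now proved, and we turn to its two consequences. We write $H := \HB$.

\begin{proof}[Proof of Proposition \ref{prop:spec}]
The form of $H$ is non-negative on $\FF$, which has codimension $\dim V$ in the form domain. The first claim follows by the min-max principle.

By construction $(\Hs - z)\mathcal{G}(z)\qv = 0$ and $\gv\,\mathcal{G}(z)\qv = \qv$. Applying \eqref{eq:green} to $\mathcal{G}(\bar z)\qv$ and $\RF(z)f$ gives $\tv\RF(z) = \mathcal{G}(\bar z)^*$. By Proposition \ref{prop:F} ii), the solutions of $(\Hs - z)\psi = f$ are the functions $\psi = \RF(z)f + \mathcal{G}(z)\qv$ with $\qv \in \CC^{2N}$. By \eqref{eq:domH}, such a function lies in $\dom(H)$ exactly when $\qv \in V$ and $(B - M(z))\qv = p_V\mathcal{G}(\bar z)^*f$. This gives both the kernel and the resolvent.
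\end{proof}

For the scattering theory, and only there, we use two published results.
\begin{enumerate}[(a)]
\item Pearson's theorem \cite[Thm.~XI.7]{RS79}. Let $H_1,H_2$ be self-adjoint and let $J$ be a bounded operator with $J\dom(H_2) \subset \dom(H_1)$. If $H_1J - JH_2$ extends to a trace class operator, then $e^{itH_1}Je^{-itH_2}P_{\mathrm{ac}}(H_2)$ converges strongly as $t \to \pm\infty$.
\item Scattering for Bessel operators \cite[\S6]{BDG11}. For $\nu \geq 0$ let $h^{\mathrm{F}}_\nu$ be the Friedrichs extension of $h_\nu$ from $\Cc(0,\infty)$ in $L^2((0,\infty),r\,\diff r)$. Then, for all $\mu,\nu \geq 0$, $e^{ith^{\mathrm{F}}_\mu}e^{-ith^{\mathrm{F}}_\nu}$ converges strongly as $t \to \pm\infty$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:scatt}]
Let $\alpha := \sum_n\alpha_n$ and let $K$ be the Friedrichs realization of $(-i\nabla + \alpha\,\xv^\perp/|\xv|^2)^2$. Since $K = \bigoplus_\ell h^{\mathrm{F}}_{|\ell+\alpha|}$ and $-\Delta = \bigoplus_\ell h^{\mathrm{F}}_{|\ell|}$, the wave operators of the pair $(K,-\Delta)$ exist in both directions by (b). By the chain rule and the usual completeness criterion \cite[\S XI.3, Props.~2 and 3]{RS79}, it suffices to prove the same for the pair $(H,K)$.

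Identify $\R^2$ with $\CC$. Outside a large disc, $\Av - \alpha\,\xv^\perp/|\xv|^2 = \nabla\Phi$, where $\Phi := \sum_n\alpha_n\operatorname{Arg}(1 - \xv_n/\xv)$ tends to $0$ at infinity. Let $J := \eta\,e^{-i\Phi}$, where $\eta$ is real and smooth, vanishes near that closed disc, and equals $1$ near infinity. As differential expressions, $W := HJ - JK = e^{-i\Phi}[K,\eta]$ is of first order, with smooth coefficients compactly supported outside the disc.

Conjugation by $e^{i\lfloor\alpha\rfloor\theta}$ turns $K$ into $-\Delta$ or into an operator $H_1^{(\mathrm{F})}$. Thus, by \eqref{eq:domH}, the domains of $H$ and $K$ contain every function of the respective maximal domain that vanishes near the poles. It follows that $J\dom(K) \subset \dom(H)$ and $J^*\dom(H) \subset \dom(K)$. Moreover, both form domains embed compactly in $L^2_{\mathrm{loc}}(\R^2)$, by Proposition \ref{prop:F} i), \eqref{eq:domQ} and Rellich's theorem. Hence $(1-J)(K+i)^{-2}$ and $(1-J^*)(H+i)^{-2}$ are compact.

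By interior regularity, $W(K+i)^{-2}$ maps $L^2$ boundedly into $H^3_0$ of a disc. The embedding of this space in $L^2$ has singular values $O(m^{-3/2})$, $m = 1,2,\dots$, so $W(K+i)^{-2}$ is trace class. By (a), $e^{itH}J(K+i)^{-2}e^{-itK}P_{\mathrm{ac}}(K)$ converges strongly. Since $e^{-itK}P_{\mathrm{ac}}(K) \to 0$ weakly, the compactness just noted allows us to replace $J$ by $1$. The range of $(K+i)^{-2}$ is dense, so $\Omega_\pm(H,K)$ exist. Exchanging $H$ with $K$ and $J$ with $J^*$ shows that $\Omega_\pm(K,H)$ exist too.
\end{proof}

\end{document}
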